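\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Az}{\mathbb{A}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Tz}{\mathbb{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{^\times}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\spkl}[1]{\langle#1\rangle}

\begin{document}

\title[K-theory for ring C*-algebras]{K-theory for ring C*-algebras -- a short proof via the full adele space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L80; Secondary 19K35, 11R56}

\begin{abstract}
We give a short proof of the theorem of Li and L\"uck on the K-theory of ring C*-algebras of rings of integers. It rests on Bott periodicity and on the fact that roots of unity act freely on the punctured adelic solenoid.
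\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

Let $K$ be a number field with ring of integers $R$. The maps $x \mapsto ax+b$ with $a,b \in R$, $a \neq 0$, induce isometries of $\ell^2(R)$, and these generate the ring C*-algebra $\fA[R]$. The construction is due to J.~Cuntz for $R=\Zz$ \cite{Cun} and was extended in \cite{Cu-Li1} and \cite{Li}. Since $\fA[R]$ is a Kirchberg algebra in the UCT class, identifying it amounts to computing its K-theory.

J.~Cuntz and X.~Li carried out this computation for fields whose only roots of unity are $\pm 1$, by means of a duality between finite and infinite adeles \cite{Cu-Li2,Cu-Li3}. X.~Li and W.~L\"uck settled the remaining case \cite{Li-Lu}. They start from the K-theory of the group C*-algebra of $R \rtimes \mu$ \cite{La-Lu}, where $\mu$ is the group of roots of unity in $K$. They follow its generators through an inductive limit, and then combine the duality theorem with an injectivity result derived from the Baum--Connes conjecture. A second proof was found by C.~Bruce, Y.~Kubota and T.~Takeishi \cite{BKT}. It replaces duality by a computation of groupoid homology, which is transferred to K-theory by comparing spectral sequences through Raven's Chern character and the Baum--Connes isomorphism.

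Our purpose is to give a simpler proof. Write $K\reg = \mu \times \Gamma$, where $\Gamma$ is free abelian of countably infinite rank. We regard $K_* = K_0 \oplus K_1$ and the exterior algebra $\Lambda^*(\Gamma)$ as $\Zz/2\Zz$-graded groups and place $K_0(C^*(\mu))$ in degree zero. The main result of \cite{Li-Lu} reads as follows.

\begin{theorem}[Li--L\"uck]
\label{thm1}
If $\abs{\mu}>2$, then $K_*(\fA[R]) \cong K_0(C^*(\mu)) \otimes_{\Zz} \Lambda^*(\Gamma)$ as graded groups.
\end{theorem}

Our argument applies to every number field, so it also recovers the cases of Cuntz and Li. Let $r$ be the number of real places of $K$.

\begin{theorem}[Cuntz--Li, Li--L\"uck]
\label{thm2}
As graded groups,
\[
  K_*(\fA[R]) \cong
  \begin{cases}
    K_0(C^*(\mu)) \otimes_{\Zz} \Lambda^*(\Gamma) & \text{if } r=0, \\
    \Lambda^*(\Gamma) & \text{if } r>0.
  \end{cases}
\]
\end{theorem}

Both groups on the right are free abelian of countably infinite rank in each degree. The statement is therefore equivalent to \cite[Theorem~1.2]{Li-Lu}, where the cases are divided by the parity of $r$. As in that paper, classification gives

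\begin{corollary}
\label{cor}
Up to isomorphism, $\fA[R]$ does not depend on the number field $K$.
\end{corollary}

Here is the idea for $r=0$. The algebra $\fA[R]$ is Morita equivalent to the crossed product of the finite adele space by $K \rtimes K\reg$. Instead of exchanging the finite places for the infinite ones, we add the infinite places, which leaves K-theory unchanged by Bott periodicity. Now $K$ acts properly and can be divided out. What remains is the action of $K\reg$ on the solenoid $X=\Az/K$. As $X$ is a vector space over $K$, the group $\mu$ acts freely on $X \setminus \{0\}$, and this lets us show that $X \setminus \{0\}$ contributes nothing. Thus
\[
  K_*(\fA[R]) \cong K_*(C_0(\Az) \rtimes K \rtimes K\reg) \cong K_*(C(X) \rtimes K\reg) \cong K_*(C^*(K\reg)).
\]
The group $R \rtimes \mu$ and its finite subgroups never appear. Neither do the duality theorem, the Baum--Connes conjecture, Chern characters or spectral sequences.

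Several ingredients come from the earlier work. The crossed product of the full adele space is shown to be Morita equivalent to $C^*(K \rtimes K\reg) \cong C(X) \rtimes K\reg$ in \cite[Remark~6.6]{Cu-Li2}. The last isomorphism above is stated in the closing remark of \cite[\S~4]{Li-Lu}, with a sketch of proof based on \cite{La-Lu}. Both papers remove divisible parts of K-groups by taking the crossed product with a rational integer, as we do. What we add is the passage from $\fA[R]$ to the full adele space, and the use of freeness in place of any computation with higher roots of unity.

In \S~\ref{review} we list the standard facts we rely on. The solenoid is treated in \S~\ref{solenoid}, and the results above are deduced in \S~\ref{mainsec}. The version of Bott periodicity used there involves no number theory and is proved separately in \S~\ref{bott}.

\section{Review}
\label{review}

All spaces are locally compact, Hausdorff and second countable. Crossed products are full ones, and $\sim_M$ denotes Morita equivalence.

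Let $n=[K:\Qz]$ and let $\Az = \Az_\infty \times \Az_f$ be the adele ring of $K$. The group $G = K \rtimes K\reg$ acts on both factors by $(b,a)x=ax+b$. By \cite[\S~4]{Cu-Li1} (see also \cite[\S~2.2]{Cu-Li2}),
\begin{equation}
\label{corner}
  \fA[R] \sim_M C_0(\Az_f) \rtimes G.
\end{equation}
The field $K$ is dense in $\Az_\infty = K \otimes_{\Qz} \Rz$ and discrete in $\Az$. The compact group $X = \Az/K$ is isomorphic to the Pontryagin dual of the discrete group $K \cong \Qz^n$ \cite[IV, \S~2]{Weil}. We let $W=\Rz^r$, with $K\reg$ acting diagonally through the $r$ real embeddings and with $K \subseteq G$ acting trivially. In the situation of Theorem~\ref{thm1}, $W$ is a point.

Fix a prime number $p$ which is unramified in $K$. Then there is a valuation $\nu: K\reg \to \Zz$ with $\nu(p)=1$. With the free abelian group $\Gamma' = \Gamma \cap \ker \nu$, we get
\begin{equation}
\label{split}
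  K\reg = \mu \times \spkl{p} \times \Gamma'.
\end{equation}

If a countable group $N \rtimes H$ acts on a space $Z$, and $N$ acts freely and properly, then the transformation groupoids of $(Z, N \rtimes H)$ and $(Z/N,H)$ are equivalent. So by \cite[Theorem~2.8]{MRW},
\begin{equation}
\label{green}
  C_0(Z) \rtimes (N \rtimes H) \sim_M C_0(Z/N) \rtimes H.
\end{equation}

The Pimsner--Voiculescu sequence \cite[\S~10.2]{Bla} is the natural exact sequence
\[
  \dotsb \to K_i(A) \xrightarrow{\id-\varphi_*} K_i(A) \to K_i(A \rtimes_\varphi \Zz) \xrightarrow{\partial} K_{i-1}(A) \to \dotsb.
\]
By iteration and continuity of K-theory, $K_*(A)=0$ implies $K_*(A \rtimes H)=0$ for every action of a countable free abelian group $H$.

From equivariant KK-theory we use the Kasparov product, pull-back along group homomorphisms and descent \cite[\S\S~2--3]{Kas2}. We also use classical Bott periodicity, in the following form (see \cite{Ati} and \cite[\S~5]{Kas1}). Let $f(z) = z(1+\abs{z}^2)^{-1/2}$ and let $D$ be the normal operator $\partial/\partial \bar z$ on $L^2(\Cz)$. Consider
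\begin{equation}
\label{cycles}
\begin{aligned}
  \beta &= \left( C_0(\Cz) \oplus C_0(\Cz), \begin{pmatrix} 0 & \bar f \\ f & 0 \end{pmatrix} \right), \\
  \alpha &= \left( L^2(\Cz) \oplus L^2(\Cz), \begin{pmatrix} 0 & f(D)^* \\ f(D) & 0 \end{pmatrix} \right).
\end{aligned}
\end{equation}
Here $C_0(\Cz)$ acts by multiplication. The circle $\Tz$ acts by rotation, twisted on the second (odd) summands by the identity character. Then the Bott element $\beta \in KK^{\Tz}(\Cz,C_0(\Cz))$ and the Dolbeault element $\alpha \in KK^{\Tz}(C_0(\Cz),\Cz)$ are both invertible.

\section{K-theory for crossed products of the solenoid}
\label{solenoid}

The aim of this section is

\begin{proposition}
\label{origin}
Restriction to $W \times \{0\}$ induces an isomorphism
\[
  K_*(C_0(W \times X) \rtimes K\reg) \cong K_*(C_0(W) \rtimes K\reg).
\]
\end{proposition}

The following lemma takes care of the roots of unity. It combines two familiar devices: the exact sequence for crossed products by finite cyclic groups \cite[\S~10.7]{Bla}, and the nilpotence argument behind localization in equivariant K-theory (compare \cite{Seg}).

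\begin{lemma}
\label{free}
Let $\mu \times \Zz$ act on a space $U$ so that the finite cyclic group $\mu$ acts freely. If $K_*(C_0(U) \rtimes \Zz)=0$, then $K_*(C_0(U) \rtimes (\mu \times \Zz))=0$.
\end{lemma}

\begin{proof}
Let $\zeta$ generate $\mu$, and put $m=\abs{\mu}$ and $\lambda=e^{2\pi i/m}$. For a $\mu$-C*-algebra $A$, let $u$ be the unitary multiplier of $A \rtimes \mu$ corresponding to $\zeta$, and let $\theta$ be the dual automorphism, $\theta(au^k)=\lambda^k au^k$. The endomorphism $T=\id-\theta_*$ of $K_*(A \rtimes \mu)$ is natural in $A$. Put $J=C_0(U) \rtimes \Zz$. We show that $T$ is both injective and locally nilpotent on $K_*(J \rtimes \mu)$, which forces this group to vanish.

\emph{$T$ is injective.} Let $w$ be the canonical unitary multiplier of $J \rtimes_\zeta \Zz$. Sending $aw^k$ to the function $t \mapsto e^{2\pi ikt/m}au^k$ identifies $J \rtimes_\zeta \Zz$ with the mapping torus
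\[
  M = \{ F \in C([0,1], J \rtimes \mu) : F(1)=\theta(F(0)) \}.
\]
Indeed, $J \rtimes_\zeta m\Zz = C(\Rz/\Zz,J)$, and each of the two algebras is the direct sum of $m$ copies of this space, corresponding to $k=0,\dotsc,m-1$. Since $K_*(J)=0$, the Pimsner--Voiculescu sequence gives $K_*(M)=0$. The boundary maps of the extension
\[
  0 \to C_0((0,1), J \rtimes \mu) \to M \to J \rtimes \mu \to 0
\]
are therefore bijective. Up to sign, they are given by $T$ \cite[\S~10.4]{Bla}.

\emph{$T$ is locally nilpotent.} By freeness, $U$ is covered by open sets $O_1,O_2,\dotsc$ each of which has $m$ pairwise disjoint $\mu$-translates. Put $U_j=\mu O_1 \cup \dotsb \cup \mu O_j$ and $U_0=\emptyset$. The function $h$ which equals $\lambda^k$ on $\zeta^k O_j$ defines a unitary multiplier of $C_0(U_j \setminus U_{j-1}) \rtimes \mu$ with $huh^*=\lambda u$. So $\theta$ is inner on this algebra, and $T$ vanishes on its K-theory. By exactness, $T$ maps $K_*(C_0(U_j) \rtimes \mu)$ into the image of $K_*(C_0(U_{j-1}) \rtimes \mu)$. Hence $T^j=0$ on $K_*(C_0(U_j) \rtimes \mu)$. By continuity, every element of $K_*(C_0(U) \rtimes \mu)$ is annihilated by a power of $T$.

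Now $J \rtimes \mu = (C_0(U) \rtimes \mu) \rtimes \Zz$, and $\theta$ commutes with the action of $\Zz$. So $T$ commutes with the maps in the exact sequence
\[
  K_i(C_0(U) \rtimes \mu) \to K_i(J \rtimes \mu) \xrightarrow{\partial} K_{i-1}(C_0(U) \rtimes \mu).
\]
Given $x$ in the middle group, some power $T^l$ annihilates $\partial x$. Then $T^l x$ comes from the left-hand group, so a further power of $T$ annihilates it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{origin}]
Let $U=W \times (X \setminus \{0\})$. By the six-term exact sequence, it suffices to show that $K_*(C_0(U) \rtimes K\reg)=0$.

We have $K_*(C^*(\Zz^n))=\Lambda^*(\Zz^n)$, and multiplication by a positive integer $c$ on $\Zz^n$ induces multiplication by $c^k$ on $\Lambda^k(\Zz^n)$. Passing to the inductive limit $C^*(\Qz^n) \cong C(X)$, we obtain
\[
  K_*(C(X)) \cong \Zz[1] \oplus \bigoplus_{k=1}^n \Lambda^k(\Qz^n).
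\]
Evaluation at $0 \in X$ is a split surjection onto $\Cz$. In K-theory it is injective on $\Zz[1]$ and annihilates the other summands, since they are divisible. Thus
\[
  K_*(C_0(X \setminus \{0\})) \cong \bigoplus_{k=1}^n \Lambda^k(\Qz^n),
\]
and pull-back along $x \mapsto px$ is multiplication by $p^k$ on the $k$-th summand. Up to a shift of degree by $r$, the same description holds for $K_*(C_0(U))$, because multiplication by $p$ on $W$ is connected to the identity in $GL(W)$. For $k \geq 1$, multiplication by $1-p^k$ is bijective on the rational vector space $\Lambda^k(\Qz^n)$. So the Pimsner--Voiculescu sequence yields $K_*(C_0(U) \rtimes \spkl{p})=0$.

The group $\mu$ acts freely on $U$. Indeed, $X$ is a $K$-vector space, so $(\xi-1)x=0$ with $1 \neq \xi \in \mu$ implies $x=0$. Lemma~\ref{free} now gives $K_*(C_0(U) \rtimes (\mu \times \spkl{p}))=0$. By \eqref{split}, $C_0(U) \rtimes K\reg$ is a crossed product of this algebra by the free abelian group $\Gamma'$, so its K-theory vanishes too.
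\end{proof}

\section{K-theory for ring C*-algebras}
\label{mainsec}

We first reduce $\fA[R]$ to $C_0(W) \rtimes K\reg$. This already proves Theorem~\ref{thm1}. The rest of the section is needed only for fields with real places and for the corollary.

\subsection{Passing over to the full adele space}

\begin{proposition}
\label{reduction}
For every number field, $K_*(\fA[R]) \cong K_*(C_0(W) \rtimes K\reg)$.
\end{proposition}

\begin{proof}
For each infinite place $v$, choose an embedding $\sigma_v: K \to \Cz$ representing it. Let $\Cz_v$ denote the plane with the $G$-action $(b,a)z=\sigma_v(a)z+\sigma_v(b)$. If $v$ is complex, then $\Cz_v$ is the completion $K_v$. If $v$ is real, then $\Cz_v = K_v \times i\Rz$, and $(b,a)$ acts on $i\Rz$ as multiplication by $\sigma_v(a)$. Hence $\prod_{v \mid \infty} \Cz_v \cong W \times \Az_\infty$ as $G$-spaces.

By Proposition~\ref{affine} below, pulled back along the homomorphism $G \to \Cz \rtimes \Cz\reg$ given by $\sigma_v$, each $C_0(\Cz_v)$ is $KK^G$-equivalent to $\Cz$. Tensoring these equivalences with each other and with $C_0(\Az_f)$, we see that $C_0(W \times \Az)$ is $KK^G$-equivalent to $C_0(\Az_f)$. Moreover, $K$ acts freely and properly on $W \times \Az$, with quotient $W \times X$. Therefore
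\begin{align*}
  K_*(\fA[R]) &\cong K_*(C_0(\Az_f) \rtimes G) && \text{by \eqref{corner}} \\
  &\cong K_*(C_0(W \times \Az) \rtimes G) && \text{by descent} \\
  &\cong K_*(C_0(W \times X) \rtimes K\reg) && \text{by \eqref{green}} \\
  &\cong K_*(C_0(W) \rtimes K\reg) && \text{by Proposition~\ref{origin}.} \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, and of Theorem~\ref{thm2} for $r=0$]
If $\abs{\mu}>2$, then $K$ does not embed into $\Rz$, so $r=0$. For $r=0$, Proposition~\ref{reduction} gives
\[
  K_*(\fA[R]) \cong K_*(C^*(\mu) \otimes C^*(\Gamma)) \cong K_0(C^*(\mu)) \otimes_{\Zz} \Lambda^*(\Gamma),
\]
since $C^*(\mu) \cong \Cz^{\abs{\mu}}$ and $K_*(C^*(\Gamma)) \cong \varinjlim_j \Lambda^*(\Zz^j) \cong \Lambda^*(\Gamma)$.
\end{proof}

\subsection{Real places}

Assume that $r>0$, so that $\mu=\{\pm 1\}$. We are left with a linear action, as in \cite[\S~6]{Cu-Li2} and \cite{Cu-Li3}, and we compute its K-theory by restricting to the origin.

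Choose a basis $\gamma_1,\gamma_2,\dotsc$ of $\Gamma$. As $K$ is dense in $\Az_\infty$, some element of $K\reg$ reverses the orientation of $W$. If $r$ is even, then $-1$ preserves the orientation, so in this case we may and do assume that $\gamma_1$ reverses it. Put $\Gamma_j=\spkl{\gamma_1,\dotsc,\gamma_j}$ and $B_j=C_0(W) \rtimes (\mu \times \Gamma_j)$ for $j \geq 0$. Evaluation at $0 \in W$ induces
\[
  e_j: K_*(B_j) \to K_*(C^*(\mu \times \Gamma_j)).
\]

\begin{lemma}
\label{start}
If $r$ is odd, then $K_0(B_0) \cong \Zz$, $K_1(B_0)=0$, and $e_0$ is injective. If $r$ is even, then $K_0(B_1) \cong K_1(B_1) \cong \Zz$, and $e_1$ is injective.
\end{lemma}

\begin{proof}
By the Green--Julg theorem \cite[\S~11.7]{Bla}, $K_*(B_0)=K^*_\mu(W)$. This is a module over the representation ring $K_0(C^*(\mu)) = \Zz[\chi]/(\chi^2-1)$. The Bott class $b \in K^0_\mu(\Cz^k)$ restricts to $(1-\chi)^k$ at the origin. Note that no power of $1-\chi$ is zero.

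Let $r=2k+1$. The algebra $C_0(\Rz) \rtimes \mu$ consists of the functions in $C_0([0,\infty),M_2(\Cz))$ which are diagonal at $0$. So $K^1_\mu(\Rz)=0$, and evaluation at $0$ identifies $K^0_\mu(\Rz)$ with $\Zz(1-\chi)$. Multiplication by $b$ is an isomorphism $K^*_\mu(\Rz) \cong K^*_\mu(W)$, and $e_0$ sends the resulting generator to $(1-\chi)^{k+1} \neq 0$.

Let $r=2k$ with $k \geq 1$. Then $K^1_\mu(W)=0$, and $K^0_\mu(W)$ is the free module generated by $b$. So $\gamma_1$ acts as multiplication by some $s+t\chi$ with $s,t \in \Zz$. Forgetting the $\mu$-action gives $s+t=-1$, and restricting to the origin gives $s-t=1$. Hence $\id-(\gamma_1)_*$ is multiplication by $1+\chi$. The Pimsner--Voiculescu sequence identifies $K_0(B_1)$ and $K_1(B_1)$ with its cokernel and kernel. These are infinite cyclic, generated by $b$ and $(1-\chi)b$ respectively. It also identifies both K-groups of $C^*(\mu \times \Gamma_1)$ with $K_0(C^*(\mu))$. By naturality, $e_1$ sends the two generators to $(1-\chi)^k \neq 0$ and $(1-\chi)^{k+1} \neq 0$.
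\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem~\ref{thm2} for $r>0$]
Suppose that $e_j$ is injective. Since $\gamma_{j+1}$ acts trivially on $C^*(\mu \times \Gamma_j)$, it acts trivially on $K_*(B_j)$. The Pimsner--Voiculescu sequence then reduces to
\[
  0 \to K_i(B_j) \to K_i(B_{j+1}) \to K_{i-1}(B_j) \to 0 \qquad (i=0,1).
\]
Comparison with the corresponding sequences for $C^*(\mu \times \Gamma_{j+1})$ shows that $e_{j+1}$ is injective. Starting from Lemma~\ref{start}, we find inductively that for all $j \geq 1$, the group $K_i(B_j)$ is free of rank $2^{j-1}$ and embeds as a direct summand into $K_i(B_{j+1})$. So $K_*(C_0(W) \rtimes K\reg)=\varinjlim_j K_*(B_j)$ is free of countably infinite rank in each degree, that is, isomorphic to $\Lambda^*(\Gamma)$. Now apply Proposition~\ref{reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The algebra $\fA[R]$ is a unital Kirchberg algebra in the UCT class by \cite[\S~3]{Cu-Li1} and \cite[\S~5]{Li}. The partition of $R$ into cosets of $2R$ gives $[1]=2^n[1]$ in $K_0(\fA[R])$. This group is torsion-free, so $[1]=0$. By Theorem~\ref{thm2}, the triple $(K_0,[1],K_1)$ is thus the same for all number fields, and it is a complete invariant by the Kirchberg--Phillips theorem \cite[Theorem~8.4.1]{Ror}.
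\end{proof}

\section{Bott periodicity for affine actions}
\label{bott}

Let the Lie group $L=\Cz \rtimes \Cz\reg$ act on the plane by $(b,a)z=az+b$. It remains to prove

\begin{proposition}
\label{affine}
The algebra $A=C_0(\Cz)$ is $KK^L$-equivalent to $\Cz$.
\end{proposition}

This follows from Kasparov's results on connected amenable groups \cite[\S~5]{Kas2}, but we derive it directly from classical Bott periodicity. We use Kasparov's idea of contracting the group onto its rotation part, and Atiyah's rotation trick \cite{Ati}. Kasparov products are written as compositions.

\begin{proof}
\emph{The cycles \eqref{cycles} are $L$-equivariant.} For $g=(b,a) \in L$ put
\[
  \omega(g)=a/\abs{a}, \qquad f_g(z)=\omega(g)f(g^{-1}z)-f(z).
\]
The function $f$ identifies $\Cz$ with the open unit disc. The action of $L$ extends continuously to the closed disc, with $g$ rotating the boundary by $\omega(g)$. Hence $g \mapsto f_g$ is a norm-continuous map $L \to C_0(\Cz)$.

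Let $g$ act on $C_0(\Cz)$ by $\xi \mapsto \xi \circ g^{-1}$, and on $L^2(\Cz)$ by the unitary $\xi \mapsto \abs{a}^{-1} \xi \circ g^{-1}$. Twist the actions on the odd summands in \eqref{cycles} by $\omega$. For $\beta$, the element $g$ changes the entry $f$ by the compact operator $f_g$. For $\alpha$, the chain rule shows that the unitary above conjugates $D$ into $\bar a D$. So $g$ changes the entry $f(D)$ by
\[
  \omega(g)f(\bar a D)-f(D)=f_{g'}(D), \qquad g'=(0,1/\bar a).
\]
This is a Fourier multiplier vanishing at infinity, so its product with any element of $C_0(\Cz)$ is compact. Both changes depend norm-continuously on $g$. We obtain classes $\beta \in KK^L(\Cz,A)$ and $\alpha \in KK^L(A,\Cz)$ which restrict to the classical ones on $\Tz \subseteq L$.

\emph{The class $x=\alpha \circ \beta \in KK^L(\Cz,\Cz)$ is invertible.} The formula
\[
  \rho_t(b,a)=
  \begin{cases}
    ((1-t)b,\,a) & \text{if } 0 \leq t \leq 1, \\
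    (0,\,a\abs{a}^{1-t}) & \text{if } 1 \leq t \leq 2
  \end{cases}
\]
defines a homotopy of continuous homomorphisms $L \to L$ from the identity to $\omega: L \to \Tz \subseteq L$. Represent $x$ by a cycle with unitary representation $\pi$ and operator $F$. Then the pairs $(\pi \circ \rho_t,F)$ form a homotopy of cycles. Thus $x=\omega^*(x\vert_{\Tz})$, and $x\vert_{\Tz}$ is invertible by classical Bott periodicity.

\emph{The class $\beta \circ \alpha \in KK^L(A,A)$ is invertible.} Write the points of $\Cz \times \Cz$ as $(c+d,c-d)$. In these coordinates the diagonal action of $(b,a)$ is $(c,d) \mapsto (ac+b,ad)$. It commutes with the rotations $(c,d) \mapsto (c,e^{it}d)$, $0 \leq t \leq \pi$, which connect the identity to the flip of the two factors. So the flip of $A \otimes A$ is the identity in $KK^L$. Consequently $1_A \otimes \beta=\beta \otimes 1_A$ in $KK^L(A,A \otimes A)$, and
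\[
  \beta \circ \alpha=(\alpha \otimes 1_A) \circ (1_A \otimes \beta)=(\alpha \otimes 1_A) \circ (\beta \otimes 1_A)=x \otimes 1_A
\]
is invertible.

Hence $\beta$ has a left and a right inverse, so it is a $KK^L$-equivalence.
\end{proof}

\end{document}
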